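\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[margin=1.25in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ang}[1]{\langle #1 \rangle}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem 1.1}
\newtheorem*{thmB}{Theorem 1.2}
\newtheorem*{thmCa}{Theorem 1.3, part 1}
\newtheorem*{thmCb}{Theorem 1.3, part 2}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title{Short Proofs of the Spectral Properties\\ of Additive Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the three theorems of Lai, Liu and Prince on exponential bases for a measure carried by the two coordinate axes of $\R^2$. Their theorem on the projections of a Riesz basis follows from an integrality argument, which replaces the combinatorics of zigzags. Two crossing segments are shown to be non-spectral by one application of Parseval's identity. The spectrum of the \textbf{L} shape is determined from the identity $\operatorname{Im} m(u)=\pi u|m(u)|^2$, where $m(u)=\int_0^1e^{2\pi iux}\,dx$.
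\end{abstract}

\section{Introduction}

Fourier series expand the functions on a unit interval in mutually orthogonal exponentials. A probability measure $\mu$ on $\R^d$ is called \emph{spectral} if it shares this property, that is, if some system $E(\Lambda)=\{e^{2\pi i\lambda\cdot x}\}_{\lambda\in\Lambda}$ is an orthonormal basis for $L^2(\mu)$. The set $\Lambda$ is then a \emph{spectrum}. The subject began with Fuglede's work on domains \cite{Fug}, and it reached singular measures with the Cantor measure of Jorgensen and Pedersen \cite{JP}.

When orthogonality is too much to ask, one looks for a Riesz basis or a frame, and calls $\mu$ \emph{Riesz-spectral} if $L^2(\mu)$ has a Riesz basis of exponentials. Lev \cite{Lev} constructed exponential frames for sums of measures on two orthogonal subspaces. Lai, Liu and Prince \cite{LLP} then studied bases for such sums in the following setting.

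\begin{definition}
Let $\mu,\nu$ be Borel probability measures on $\R$ without atoms. Their \emph{additive measure} is
\[
\rho=\tfrac12(\mu\times\delta_0+\delta_0\times\nu),
\]
and $L^2(\rho)$ is their \emph{additive space}. If $\mu=\nu$, then $\rho$ is \emph{symmetric}; it is also \emph{non-overlapping} if $\supp\mu$ is compact and omits $0$.
\end{definition}

Three theorems are stated in the introduction of \cite{LLP}. We prove all of them in full, with the same numbering. The simplifications concern the second and the third, which take up most of that paper.

\begin{theorem}\label{th1}
A non-overlapping symmetric additive measure is Riesz-spectral whenever its component $\mu$ is.
\end{theorem}

Here we keep the construction of \cite{LLP}, and only replace its frame and Riesz sequence estimates by the inversion of one operator.

\begin{theorem}\label{th2}
Let $E(\Lambda)$ be a Riesz basis for an additive space, and let $\Lambda_x,\Lambda_y$ be the projections of $\Lambda$ to the axes. Then $E(\Lambda_x)$ and $E(\Lambda_y)$ cannot both be Riesz bases, for $L^2(\mu)$ and $L^2(\nu)$ respectively.
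\end{theorem}

The only earlier proof we know is that of \cite{LLP}. It bounds the number of points of $\Lambda$ on horizontal and vertical lines, excludes closed zigzags in $\Lambda$, bounds the length of open ones, and then builds arbitrarily long zigzags in five further lemmas. We use none of these steps. Instead we show that the coefficients of a certain expansion are integers, so that the expansion is finite.

\begin{theorem}\label{th3}
Let $\rho$ be the symmetric additive measure whose component is Lebesgue measure on $[t,t+1]$.
\begin{enumerate}
\item If $t=0$, the spectra of $\rho$ are exactly the translates of $\Lambda_0=\{(n/2,-n/2):n\in\Z\}$.
\item If $-1<t<0$, then $\rho$ is not spectral.
\end{enumerate}
\end{theorem}

In \cite{LLP}, part 2 is proved for $t=-\frac12+\frac1{2a}$ with $a\ge2$ an integer. Both parts rest there on a case analysis of the zeros of $\widehat\rho$ and on Theorem \ref{th2}, and part 2 also uses Landau's density theorem.

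The full range in part 2 is known from later work; by symmetry it is enough to consider $t\ge-\frac12$. Ai, Lu and Zhou \cite{ALZ} treated rational $t\neq-\frac12$. Kolountzakis and Wu \cite{KW} treated $-\frac12<t<0$: they confine the spectrum to a family of parallel lines, prove pointwise convergence for the expansion of a smooth function, and contradict the resulting periodicity. Lu \cite{Lu} settled $t=-\frac12$ through estimates for the gaps of frame spectra. Kolountzakis and Lai \cite{KL} excluded tight frames for all crossings by studying the support of the distribution $\widehat{\delta_\Lambda}$. The spectra of two non-parallel segments in general were classified by Kolountzakis, Shi and Wu \cite{KSW}.

Our proof of part 2 is closest to \cite{KL}, whose Theorem 4 also ends by testing the positive measure $\delta_\Lambda$ against a function supported near the origin. We obtain the vanishing of such a sum directly from Parseval's identity, so that no distributions, densities or zero sets are needed. For part 1 we borrow from \cite[Section 2]{KW} the test function equal to $1$ on one segment and $0$ on the other, and a form of the two-subgroup argument used there. A single identity takes the place of the case analysis.

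Section 2 fixes notation. Sections 3, 4 and 5 prove the three theorems and are independent of one another. Section 6 records what else the arguments give.

\section{Preliminaries and notation}

The axes meet only at the origin, which has $\rho$-measure zero. Hence $L^2(\rho)=L^2(\mu)\oplus L^2(\nu)$. We write $f\oplus g$ for the function equal to $f$ on the $x$-axis and to $g$ on the $y$-axis, so that
\[
\ang{f\oplus g,\,f'\oplus g'}=\tfrac12\ang{f,f'}_{L^2(\mu)}+\tfrac12\ang{g,g'}_{L^2(\nu)}.
\]
With $e_a(x)=e^{2\pi iax}$, the exponential of frequency $(a,b)$ is $e_{a,b}=e_a\oplus e_b$. Multiplication by $e_{a,b}$ is unitary, so every translate of a spectrum is a spectrum.

A family $\{w_j\}_{j\in J}$ in a Hilbert space $H$ is a \emph{Riesz basis} if $c\mapsto\sum c_jw_j$ is an isomorphism of $\ell^2(J)$ onto $H$. This is equivalent to being both a frame and a Riesz sequence \cite{Chr}. Each coefficient $c_j$ is then a bounded linear functional on $H$. Passing to the dual isomorphism, we see that
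\begin{equation}\label{dual}
\varphi\mapsto(\varphi(w_j))_{j\in J}\quad\text{is a bijection from $H^*$ onto $\ell^2(J)$.}
\end{equation}
Finally, Riesz bases of $L^2(\mu)$ and $L^2(\nu)$, placed in the two summands, together form a Riesz basis of $L^2(\rho)$.

\section{Proof of Theorem \ref{th1}}

We prove the theorem with the explicit frequencies found in \cite{LLP}.

\begin{thmA}
Let $\mu=\nu$ be supported in $\{\delta\le|x|\le M\}$, where $\delta>0$, and put $\tau=1/(2M)$. If $E(\Gamma)$ is a Riesz basis for $L^2(\mu)$, then the functions $e_{\gamma,\gamma}$ and $e_{\gamma,\gamma+\tau}$, $\gamma\in\Gamma$, form a Riesz basis for $L^2(\rho)$.
\end{thmA}

\begin{proof}
On $\supp\mu$ we have $|e_\tau-1|\ge2\sin(\pi\tau\delta)>0$. So the bounded operator $f\oplus g\mapsto(f+g)\oplus(f+e_\tau g)$ has the bounded inverse
\[
f\oplus g\ \mapsto\ \frac{e_\tau f-g}{e_\tau-1}\oplus\frac{g-f}{e_\tau-1}.
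\]
The operator carries the Riesz basis $\{e_\gamma\oplus0,\ 0\oplus e_\gamma\}_{\gamma\in\Gamma}$ to $\{e_{\gamma,\gamma},\ e_{\gamma,\gamma+\tau}\}_{\gamma\in\Gamma}$.
\end{proof}

\section{Proof of Theorem \ref{th2}}

Lai, Liu and Prince motivate the theorem by adding the coefficients of an expansion in two orders, which formally gives $1=0$. They set this computation aside because the coefficients need not be absolutely summable. We show that only finitely many of them are nonzero. The tool is the familiar device of exponentiating a function to remove its integer jumps.

\subsection{Differences of basis vectors}

\begin{lemma}\label{diff}
Let $\{w_j\}_{j\in J}$ be a Riesz basis for a Hilbert space $H\ne\{0\}$, and let $P\subset J\times J$. Then $\{w_j-w_k\}_{(j,k)\in P}$ is not a Riesz basis for $H$.
\end{lemma}

\begin{proof}
Suppose that it is. Fix $r\in J$ and expand
\begin{equation}\label{expand}
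w_r=\sum_{(j,k)\in P}c_{j,k}\,(w_j-w_k).
\end{equation}
Let $\varphi$ be any one of the coefficient functionals of the basis of differences. Then $\varphi(w_j)-\varphi(w_k)\in\{0,1\}$ for all $(j,k)\in P$. By \eqref{dual} the sequence $(\varphi(w_j))$ lies in $\ell^2(J)$, and $|e^{2\pi iz}-1|\le C|z|$ on each bounded subset of $\C$. So \eqref{dual} also provides $\psi\in H^*$ with
\[
\psi(w_j)=e^{2\pi i\varphi(w_j)}-1\qquad(j\in J).
\]
This functional vanishes on $w_j-w_k$ for every $(j,k)\in P$, and therefore $\psi=0$. In particular $\varphi(w_r)\in\Z$.

Thus all the coefficients in \eqref{expand} are integers. As they are square-summable, only finitely many are nonzero. Now \eqref{expand} is a finite relation among the linearly independent vectors $w_j$, whose coefficients add up to $1$ on the left and to $0$ on the right. This is impossible.
\end{proof}

\subsection{Application to projections}

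\begin{thmB}
If $E(\Lambda_x)$ and $E(\Lambda_y)$ are Riesz bases for $L^2(\mu)$ and $L^2(\nu)$, then $E(\Lambda)$ is not a Riesz basis for $L^2(\rho)$.
\end{thmB}

\begin{proof}
The vectors $e_a\oplus0$, $a\in\Lambda_x$, and $0\oplus(-e_b)$, $b\in\Lambda_y$, form a Riesz basis for $L^2(\rho)$. For each $(a,b)\in\Lambda$, the exponential $e_{a,b}$ is the difference of two of them. Apply Lemma \ref{diff}.
\end{proof}

\section{Deciding spectrality}

\subsection{Proof of Theorem \ref{th3}, part 1}

\begin{thmCa}
For $t=0$, the set $\Lambda_0$ is a spectrum of $\rho$, and no other spectrum contains $(0,0)$.
\end{thmCa}

\begin{proof}
\textbf{Step 1: existence.} As in \cite{LLP}, we straighten the \textbf{L}. Send $f\oplus g$ to the function equal to $f(x)$ on $(0,1)$ and to $g(-x)$ on $(-1,0)$. This is a unitary map onto $L^2([-1,1],\frac12dx)$, and it takes $E(\Lambda_0)$ to the Fourier basis $\{e_{n/2}\}_{n\in\Z}$.

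\textbf{Step 2: orthogonality.} Let $\Lambda$ be a spectrum containing $(0,0)$, and put
\[
m(u)=\int_0^1e^{2\pi iux}\,dx=e^{\pi iu}\,\frac{\sin\pi u}{\pi u},\qquad m(0)=1.
\]
The zeros of $m$ are the nonzero integers, and $\operatorname{Im}m(u)=\pi u|m(u)|^2$. If $(u,v)$ is the difference of two distinct points of $\Lambda$, then orthogonality says $m(u)+m(v)=0$. Hence $|m(u)|=|m(v)|$, and taking imaginary parts gives $(u+v)|m(u)|^2=0$. Therefore
\begin{equation}\label{line}
(u,v)\in\Lambda-\Lambda\ \text{ and }\ m(u)\ne0\quad\Longrightarrow\quad u+v=0.
\end{equation}

\textbf{Step 3: uniqueness.} Since $1\oplus0$ is not a multiple of $e_{0,0}$, some $(\alpha,\beta)\in\Lambda\setminus\{(0,0)\}$ has $m(\alpha)=2\ang{e_{\alpha,\beta},1\oplus0}\neq0$. By \eqref{line}, $\beta=-\alpha$. So $\alpha\ne0$, and consequently $\alpha\notin\Z$.

Let $(a,b)\in\Lambda$. One of $a$ and $a-\alpha$ is not an integer, so \eqref{line} applies to $(a,b)$ or to $(a,b)-(\alpha,-\alpha)$. In either case $b=-a$. If $a\ne0$, orthogonality to $e_{0,0}$ now reads
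\[
0=m(a)+m(-a)=\frac{\sin2\pi a}{\pi a},
\]
so $a\in\frac12\Z$. Thus $\Lambda\subset\Lambda_0$, and equality holds because both sets are spectra.
\end{proof}

\subsection{Proof of Theorem \ref{th3}, part 2}

\begin{thmCb}
For $-1<t<0$, the measure $\rho$ has no spectrum.
\end{thmCb}

\begin{proof}
Suppose that $\Lambda$ is a spectrum, translated so as to contain $(0,0)$. Choose $\varepsilon>0$ with $[-\varepsilon,\varepsilon]\subset[t,t+1]$. The triangle function $h(x)=\max(\varepsilon-|x|,0)$ satisfies
\[
\widehat h(a)=\int h(x)e^{-2\pi iax}\,dx=\Bigl(\frac{\sin\pi\varepsilon a}{\pi a}\Bigr)^2\ge0,\qquad\widehat h(0)=\varepsilon^2.
\]
Parseval's identity for the orthogonal functions $h\oplus0$ and $0\oplus h$ gives the contradiction
\begin{equation}\label{parseval}
0=\ang{h\oplus0,\,0\oplus h}=\frac14\sum_{(a,b)\in\Lambda}\widehat h(a)\,\widehat h(b)\ \ge\ \frac{\varepsilon^4}4.
\end{equation}
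This completes the proof.
\end{proof}

\subsection{The T space}

The same argument recovers the result of \cite{LLP} that the T space, with components $[-\frac12,\frac12]$ and $[-1,0]$, has no spectrum. Take $\varepsilon=\frac12$. Only the left half of $h$ now lies in the vertical component. Since $h$ is real and even, the Fourier transform of that half has real part $\widehat h/2$. Taking real parts in Parseval's identity gives \eqref{parseval} with $8$ in place of $4$.

\section{Further remarks and a question}

Two of the proofs use less than their hypotheses.

In Lemma \ref{diff} we needed only that the differences are complete, have bounded coefficient functionals, and give $w_r$ an expansion whose coefficients tend to zero. Every Schauder basis of unit vectors has these properties, and $\|e_{a,b}\|=1$. So if both projections of $\Lambda$ give Riesz bases, then no ordering of $E(\Lambda)$ is even a Schauder basis for $L^2(\rho)$.

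In \eqref{parseval} we needed only Parseval's identity, which by polarization holds up to a positive factor for every tight frame. So crossing segments and the T space have no tight frame of exponentials, as was first proved in \cite{KL}.

For a general Riesz basis, one factor in each term of \eqref{parseval} becomes a coefficient with respect to the dual basis, and positivity is lost. Our method therefore does not decide Question 2 of \cite{LLP}, which to our knowledge is still open.

\textbf{Question.} Is the measure $\rho$ of Theorem \ref{th3} Riesz-spectral for some $t\in(-1,0)$?

\end{document}
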